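# The polynomial-time accuracy–confidence tradeoff in heavy-tailed sparse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lugosi and Mendelson showed that median-of-means tournaments solve sparse regression with heavy-tailed data as well as if the data were Gaussian. Their estimator is not known to be efficiently computable. We prove, under the bipartite or hypergraph planted clique conjecture, that no polynomial-time estimator matches its guarantee. Under the hypergraph conjecture we also determine the best polynomial-time tradeoff. With $n$ samples, sparsity $s$ and failure probability $\delta$, efficiency costs an additional squared error of $s\log(1/\delta)/n^{3/2}$, up to factors $n^{o(1)}$, whenever this quantity is polynomially small. The lower bound holds for uncorrupted i.i.d. data with isotropic design and independent noise. The matching algorithm needs only four moments of the design and two of the noise.

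## 1. Introduction

Let $\mathcal P(d,s,L,\sigma)$ be the class of laws of $(X,Y)\in\mathbb R^d\times\mathbb R$ with $Y=\langle X,t^*\rangle+W$, where:

- $t^*$ has at most $s$ nonzero coordinates;
- $\mathbb EX=0$, $\mathbb EXX^\top=I$, and $\|\langle X,u\rangle\|_{L_4}\le L\|u\|_2$ for all $u$;
- $W$ is independent of $X$, $\mathbb EW=0$, and $\mathbb EW^2\le\sigma^2$.

We observe $n$ independent samples. The excess risk of an estimate $\hat t$ is $\|\hat t-t^*\|_2^2$. Throughout, $K=\log(1/\delta)\ge1$.

Suppose also that linear forms in $X$ have sub-Gaussian moments up to order about $\log d$. Lugosi and Mendelson [LM, Theorem 2.1] proved that, if $n\gtrsim s\log(ed/s)+K$, their *tournament LASSO* satisfies

$$
\|\hat t-t^*\|_2^2\le C\sigma^2\,\frac{s\log(ed/s)+K}{n}\qquad\text{with probability at least }1-e^{-K}.\tag{1}
$$

This is optimal even for Gaussian data. Related bounds appear in [LL, Dep]. We ask whether (1) can be achieved in polynomial time.

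### Previous results

Without sparsity, the answer to the corresponding question is largely positive. Hopkins [Hop] gave an efficient sub-Gaussian mean estimator, and efficient regression estimators followed [CHKRT, PJL]. With sparsity and Gaussian data, LASSO and SLOPE attain (1) [BLT].

With sparsity and a heavy-tailed design, the known efficient bounds are weaker.

- Sasai and Fujisawa [SF] obtain squared error of order $s(\log d+K)/n$. They ask whether a tractable estimator can avoid the product $sK$.
- Liu and Novikov [LN] also tolerate corruptions, but need $n\gtrsim s^2\log(d/\delta)$.
- For sparse mean estimation, Diakonikolas, Kane, Lee and Pensia [DKLP] obtain $(s^2\log d+K)/n$.

The known computational lower bounds for robust sparse estimation [DKS, BB] require an adversary who corrupts the sample. For uncorrupted heavy-tailed data, [CHKRT] gave evidence of barriers in other problems, restricted to the median-of-means framework. Cherapanamjeri and Lee [CL] separated the two models with respect to black-box reductions, and suggested that heavy-tailed estimation might bypass the adversarial barriers.

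### New results

**Theorem 1 (algorithm).** For every $L$ there are $c,C>0$ such that the following holds. Let $d\ge3$ and suppose that

$$
r^2:=\frac{s\log d}{n}+\frac Kn+\frac{sK\sqrt{\log d}}{n^{3/2}}\le c .
$$

There is a polynomial-time estimator, given $s,L,\sigma,K$, such that for every law in $\mathcal P(d,s,L,\sigma)$, with probability at least $1-e^{-K}$,

$$
\|\hat t-t^*\|_2\le C\sigma r,\qquad \|\hat t-t^*\|_1\le C\sigma\sqrt s\,r .
$$

The third term of $r^2$ is dominated by the first two if $K\le\sqrt{n\log d}$ or $s\le\sqrt{n/\log d}$. Our main result shows that it is necessary when both $s$ and $K$ exceed $\sqrt n$ polynomially.

We use two established average-case conjectures. A test *distinguishes* two laws if the sum of its error probabilities tends to zero.

**$\mathrm{HPC}_m$ (hypergraph planted clique [ZX, LZ]).** For each fixed $\beta<1/2$, no randomized polynomial-time test distinguishes a random $m$-uniform hypergraph on $M$ vertices, with edge probability $1/2$, from one with a clique planted on $\lfloor M^\beta\rfloor$ random vertices. We write HPC for the assertion that this holds for every fixed $m\ge3$.

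**BPC (bipartite planted clique [BB]).** Let $M_1,M_2$ be polynomially related, and let $k_i\le M_i^\beta$ for a fixed $\beta<1/2$. No randomized polynomial-time test distinguishes an $M_1\times M_2$ matrix of fair bits from one with a randomly placed all-ones $k_1\times k_2$ submatrix.

The lower bound holds on a small, nearly Gaussian class. Let $g\sim N(0,1)$. Let $\mathcal G_n$ consist of the laws in $\mathcal P(d,s,2,1)$ with $\|t^*\|_2\le1$ and

$$
\mathbb E|\langle X,u\rangle|^p\le2\,\mathbb E|g|^p,\qquad \mathbb E|W|^p\le 2\,\mathbb E|g|^p\qquad(\|u\|_2=1,\ 1\le p\le\log^2n).
$$

When $d\le n^{O(1)}$ and $n$ is large, these laws satisfy all the assumptions behind (1).

**Theorem 2 (hardness).** Fix $a,b\in(1/2,1)$ and $\gamma>0$. Let $s=n^{a+o(1)}$, $K=n^{b+o(1)}$ and $n^2\le d\le n^{O(1)}$ be polynomial-time computable integer sequences. Assume one of the following:

1. HPC holds, and $\Psi=\min\{1,\ sK/n^{3/2}\}$;
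2. $\mathrm{HPC}_3$ or BPC holds, and $\Psi=\min\{\sqrt{K/n},\ sK/n^{3/2}\}$.

Then no randomized polynomial-time estimator satisfies, for all large $n$,

$$
\sup_{P\in\mathcal G_n}\ \mathbb P\big(\|\hat t-t^*\|_2^2>n^{-\gamma}\Psi\big)\le e^{-K}.
$$

In both cases $\Psi$ exceeds the rate (1) by a power of $n$. So **each of these conjectures rules out an efficient substitute for the tournament LASSO.**

Under HPC, the two theorems together determine the tradeoff. For $\sigma=1$ and parameters as in Theorem 2, up to factors $n^{o(1)}$:

| | All estimators | Polynomial time |
|---|---|---|
| Squared error at confidence $1-e^{-K}$, for $a+b<3/2$ | $(s+K)/n$ | $sK/n^{3/2}$ |
| Largest $K$ at the minimax error $s\log d/n$ | $s$ | $\sqrt n$ |

If $a+b\ge3/2$, no efficient estimator has error $n^{-\Omega(1)}$, although the tournament does. Section 4 extends the lower bound to sparse mean estimation and to dependent noise. There the gap persists at arbitrarily large polynomial sample sizes.

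### Method

An estimator that fails with probability $e^{-K}$ must also succeed on every distribution of samples within relative entropy $o(K)$ of the model. This is the usual change of measure from large deviations. It means that a reduction may miss its target by polynomially large relative entropy, whereas standard reductions must be accurate in total variation.

We spend this allowance in two ways. First, we create rare observations that cancel the regression signal. Second, we restore isotropy by turning a positive covariance spike into a negative one, which we do by passing to the kernel of a sample matrix.

Cancellation by outliers is the idea behind [DKS, BB]. Our Gaussianization step follows [MW], and our mixing step follows the dense Bernoulli rotations of [BB]. That paper also has a different reduction to negative spikes, which is tight for sparsity up to $n^{1/6}$; here we need sparsity above $\sqrt n$.

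The algorithm follows the template of filtering and then Huber regression from [PJL, SF, LN]. The new point is to calibrate the filter at constant confidence and use Talagrand's two-point inequality to show that it discards only $O(K)$ observations.

As is customary for reductions to continuous models, we allow real arithmetic and sampling from explicit distributions; see [MW] for discretization. A *standard* matrix has independent $N(0,1)$ entries, and $\|\cdot\|$ denotes the operator norm.

## 2. Proof of Theorem 2

### 2.1 Three standard tools

**Change of measure.** Data processing gives $\mathrm{KL}(Q\|P)\ge Q(\mathcal E)\log(1/P(\mathcal E))-\log2$ for every event $\mathcal E$. Hence

$$
P(\mathcal E)\le e^{-K}\quad\Longrightarrow\quad Q(\mathcal E)\le\frac{\mathrm{KL}(Q\|P)+\log 2}{K}.\tag{2}
$$

The event may also depend on an estimator's independent randomness.

**Gaussianization.** Put $\alpha=1/\log n$. Let $F_1$ be $N(\alpha,1)$ conditioned on $(-\infty,1/(2\alpha)]$. Its density with respect to $N(0,1)$ is at most $e^{1/2}(1+o(1))\le2$. Therefore $F_0=2N(0,1)-F_1$ is a probability measure. Both measures can be sampled by rejection.

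Replace each bit $x$ of a matrix by an independent draw from $F_x$. A matrix of fair bits becomes exactly standard. A polynomial-size matrix with a planted all-ones block $S\times T$ becomes

$$
\alpha\mathbf 1_S\mathbf 1_T^\top+G,\qquad G\text{ standard},\tag{3}
$$

up to total variation $o(1)$. Indeed, $F_1$ is within $e^{-\Omega(\log^2n)}$ of $N(\alpha,1)$.

**Mixing.** Let $G'$ be a fresh standard matrix, and define

$$
\mathrm{Mix}_H(A)=\begin{cases}HA+(I-HH^\top)^{1/2}G'&\text{if }\|H\|\le1,\\ G'&\text{otherwise.}\end{cases}
$$

Suppose $A=A_0+G$, where $A_0$ is fixed and $G$ is standard and independent of $H$. Conditionally on any $H$ with $\|H\|\le1$, the output is $HA_0$ plus a standard matrix. If $A_0=0$, the output is standard for every $H$, so it is independent of the randomness used to construct $H$.

### 2.2 Reversing the sign of a spike

For a unit vector $v\in\mathbb R^{d_0}$ and $\theta\ge0$, put $\Sigma=I+\theta vv^\top$. Let $\Gamma_\theta$ be the law of an $n\times d_0$ matrix with independent $N(0,\Sigma^{-1})$ rows.

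**Lemma 3.** Let $d_0>n$. There is a randomized polynomial-time map, not depending on $v$ or $\theta$, that takes a matrix $Z^+$ with $d_0-n$ independent $N(0,\Sigma)$ rows to an $n\times d_0$ matrix $Z$ with

$$
\mathrm{KL}(\mathrm{law}(Z)\,\|\,\Gamma_\theta)\le\theta^2n^2/d_0 .
$$

In particular, $Z$ is exactly standard if $\theta=0$.

*Proof.* Let the rows of $U$ be a uniformly random orthonormal basis of $E=\ker Z^+$. Let $\Omega$ be an independent $n\times n$ Wishart matrix with $d_0$ degrees of freedom. Output $Z=\Omega^{1/2}U$.

By the polar decomposition of a standard matrix, the conditional law of $Z$ given its row space $E$ is the same as under $\Gamma_0$.

Write $Z^+=G\Sigma^{1/2}$ with $G$ standard. Then $E=\Sigma^{-1/2}\ker G$ is the image under $\Sigma^{-1/2}$ of a uniformly random $n$-dimensional subspace. This is exactly the law of the row space under $\Gamma_\theta$.

The density of $\Gamma_\theta$ with respect to $\Gamma_0$ is

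$$
f(z)=(1+\theta)^{n/2}e^{-\theta\|zv\|_2^2/2}.
$$

The two preceding observations show that the density of $Z$ with respect to $\Gamma_0$ is $\bar f=\mathbb E_{\Gamma_0}[f\mid E]$. Let $\omega=\|\mathrm{Proj}_Ev\|_2^2$. Given $E$, the variable $\|Zv\|_2^2=(Uv)^\top\Omega(Uv)$ has law $\omega\chi^2_{d_0}$. Thus

$$
\bar f=(1+\theta)^{n/2}(1+\theta\omega)^{-d_0/2},
$$

and

$$
\mathrm{KL}(\mathrm{law}(Z)\|\Gamma_\theta)=\mathbb E\log\frac{\bar f(Z)}{f(Z)}=\frac{d_0}2\,\mathbb E\big[\theta\omega-\log(1+\theta\omega)\big]\le\frac{d_0\theta^2}{4}\,\mathbb E\omega^2 .
$$

Since $\bar f$ is nonincreasing in $\omega$, the moment $\mathbb E\omega^2$ is at most its value under $\Gamma_0$. Under $\Gamma_0$ we have $\omega\sim\mathrm{Beta}(n/2,(d_0-n)/2)$, whose second moment is $\frac{n(n+2)}{d_0(d_0+2)}\le3n^2/d_0^2$. ∎

### 2.3 The hard distributions

Under $P_0$, let $X\sim N(0,I_d)$ and $Y\sim N(0,1)$ be independent. Then $P_0\in\mathcal G_n$, with $t^*=0$.

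Put $\eta=e^{-\log^3n}$. Let $V$ equal $n$ with probability $\eta$, equal $0$ with probability $\eta(n^2-1)$, and equal $1$ otherwise. Then

$$
\mathbb EV^2=1,\qquad \mathbb E\max(V,1)^p\le1+\eta n^p\le2\quad(p\le\log^2n).\tag{4}
$$

Let $\zeta,\zeta'$ be independent copies of $Vg$, with $g\sim N(0,1)$ independent of $V$. For an $s$-sparse unit vector $v$ and $0<\mu\le1/2$, let $P_v$ be the law of

$$
X=\zeta v+X^\perp,\qquad Y=\mu\zeta+\sqrt{1-\mu^2}\,\zeta',
$$

where $X^\perp$ is an independent standard Gaussian vector in $v^\perp$.

Here $X$ is isotropic, $t^*=\mu v$, and the noise is independent of $X$. Given $V$, each unit linear form in $X$ is centered Gaussian with variance at most $\max(V,1)^2$. The noise has the same property, so (4) gives $P_v\in\mathcal G_n$.

### 2.4 From a planted block to regression

Set

$$
\kappa=\frac{K}{\log^4n},\qquad \theta=\frac{2\mu^2}{1-2\mu^2}\le4\mu^2 .
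$$

With this choice, $(I+\theta vv^\top)^{-1}=I-2\mu^2vv^\top$.

**Proposition 4.** Let $1\le k\le\kappa$, $1\le s'\le s$, $d_0\le d$ and $0<\mu\le1/2$. There is a randomized polynomial-time map, depending on these parameters, from two $n\times d_0$ matrices $A,Z$ to a sample $(X_i,Y_i)_{i\le n}$, with the following properties.

(a) If $A$ and $Z$ are independent standard matrices, the sample has law $P_0^{\otimes n}$.

(b) Suppose $A$ has law (3) with $|S|=k$ and $|T|=s'$, and put $v=\mathbf 1_T/\sqrt{s'}$. Suppose $Z$ is independent of $A$, that $\mathrm{KL}(\mathrm{law}(Z)\|\Gamma_\theta)\le D$, and that

$$
\mu^2\le\frac{s'kK}{n^2\log^{10}n}.\tag{5}
$$

Then the law of the sample is within total variation $o(1)$ of a law $Q$ with

$$
\mathrm{KL}(Q\,\|\,P_v^{\otimes n})\le D+o(K).
$$

*Proof.* **Construction.** Put $\pi=\kappa/(nk)$. Draw independent $Y_i\sim N(0,1)$ and $B_{ij}\sim\mathrm{Bernoulli}(\pi)$ for $i,j\le n$. Define

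$$
H_{ij}=\frac{\sqrt2\,\mu}{\alpha k\sqrt{s'}}\;Y_i\Big(1-\frac{B_{ij}}{\pi}\Big).
$$

Let $X_i$ be the $i$-th row of $(\mathrm{Mix}_H(A)+Z)/\sqrt2$, padded with $d-d_0$ fresh $N(0,1)$ coordinates. Pad $v$ with zeros. Part (a) follows from the mixing property.

**The matrix $H$ is a contraction.** Since $n\pi\ge1$, the matrix Bernstein inequality [Tro] gives $\|B-\mathbb EB\|\le C\sqrt{n\pi}\,\log n$ with probability $1-o(1)$. Also $\max_i|Y_i|\le2\sqrt{\log n}$ with probability $1-o(1)$. On these events, (5) gives

$$
\|H\|^2\le\frac{C\mu^2n\log^5n}{k^2s'\pi}=\frac{C\mu^2n^2\log^9n}{s'kK}=o(1).
$$

Let $\nu_i=\sum_{j\in S}B_{ij}$ and $c_j=1-j/(k\pi)$. The $i$-th row of $\alpha H\mathbf 1_S\mathbf 1_T^\top$ is $\sqrt2\,\mu\,c_{\nu_i}Y_i\,v$. So, up to total variation $o(1)$, the sample has the law $Q$ given, before padding, by

$$
X_i=\mu\,c_{\nu_i}Y_i\,v+(G_i+Z_i)/\sqrt2,
$$

where $G$ is standard and $G,Z,(Y_i),\nu$ are independent.

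**Comparison of one observation with $P_v$.** Condition on $\nu$, and suppose for the moment that $Z\sim\Gamma_\theta$. The observations are then independent. Write $Q_j$ for the law of an observation with $\nu_i=j$. Use the coordinates $X^\perp$ and

$$
\xi=\langle X,v\rangle,\qquad \xi'=(Y-\mu\xi)/\sqrt{1-\mu^2}.
$$

Under both $Q_j$ and $P_v$, the component $X^\perp$ is standard Gaussian and independent of $(\xi,\xi')$. Under $P_v$, we have $(\xi,\xi')=(\zeta,\zeta')$. Under $Q_j$,

$$
\xi=\mu c_jY+\sqrt{1-\mu^2}\,g,
$$

where $Y$ and $g$ are independent standard normals.

If $j=0$, then $c_0=1$ and $(\xi,\xi')\sim N(0,I_2)$. This is a mixture component of $P_v$ with weight $(1-\eta n^2)^2$. Hence, as measures,

$$
Q_0\le(1-\eta n^2)^{-2}P_v.\tag{6}
$$

For any $j\le k$, the linear map $(Y,g)\mapsto(\xi,\xi')$ has determinant $\pm1$. Moreover $|c_j|\le1/\pi\le n$, so

$$
\mathrm{Var}\,\xi\le\frac{n^2}4+1,\qquad \mathrm{Var}\,\xi'\le\frac83\Big(1+\frac{\mathrm{Var}\,\xi}{4}\Big).
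$$

Thus the covariance matrix of $(\xi,\xi')$ has determinant $1$ and trace at most $n^2$. Its Gaussian density is at most $(2\pi_0)^{-1}e^{-\|x\|_2^2/(2n^2)}$, where $\pi_0=3.14\ldots$, and this is $n^2$ times the density of $N(0,n^2I_2)$. That law is a mixture component of $P_v$ with weight $\eta^2$. Hence

$$
Q_j\le n^2\eta^{-2}P_v\le e^{3\log^3n}P_v.\tag{7}
$$

**Summation.** Return to the actual $Z$. Data processing gives $\mathrm{KL}(Q(\cdot\mid\nu)\,\|\bigotimes_iQ_{\nu_i})\le D$. Since (6) and (7) bound likelihood ratios pointwise,

$$
\mathrm{KL}\big(Q(\cdot\mid\nu)\,\|\,P_v^{\otimes n}\big)\le D-2n\log(1-\eta n^2)+3\log^3n\cdot\#\{i:\nu_i\ne0\}.
$$

The middle term is $o(1)$. The expected number of nonzero $\nu_i$ is at most $nk\pi=\kappa$. By convexity of relative entropy,

$$
\mathrm{KL}(Q\|P_v^{\otimes n})\le D+3K/\log n+o(1).\qquad∎
$$

### 2.5 Completing the reduction

Suppose an estimator contradicts Theorem 2. Write $\Psi=n^{x+o(1)}$, where

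$$
x=\min\{0,\ a+b-\tfrac32\}\ \text{ in case 1},\qquad x=\min\{\tfrac{b-1}2,\ a+b-\tfrac32\}\ \text{ in case 2}.
$$

Put $\mu^2=n^{x-\gamma/2}$. For large $n$ and every law in $\mathcal G_n$, the estimator has error less than $\mu/2$ with probability at least $1-e^{-K}$. Fix

$$
\varepsilon=\min\{\gamma/20,\ (a-\tfrac12)/2\},\qquad\beta=\tfrac12-\varepsilon .
$$

Our test enumerates polynomially many guesses, including all $k\le\kappa$ and $s'\le s$. For each guess it builds $(A,Z)$ from the planted clique instance, applies Proposition 4, and runs the estimator. It answers "planted" if some run gives $\|\hat t\|_2>\mu/2$.

We will arrange two properties.

- **Null case.** For every guess, $A$ and $Z$ are independent standard matrices.
- **Planted case.** With probability $1-o(1)$ over the planted set, the correct guess satisfies the hypotheses of Proposition 4(b), up to total variation $o(1)$, with $D=o(K)$.

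In the null case, the test errs with probability at most $n^{O(1)}e^{-K}=o(1)$. In the planted case, (2) shows that the run with the correct guess has $\|\hat t-\mu v\|_2<\mu/2$ with probability $1-o(1)$, so the test answers "planted". This contradicts the conjecture. It remains to construct $A$ and $Z$.

**Case 2, from BPC.** Gaussianize an $n\times n^2$ instance with block sizes $k=\lfloor n^\beta\rfloor$ and $s'=s$, and call the result $A$. This instance is covered by BPC because $a<1$. We have $k\le\kappa$ because $b>1/2$, and (5) holds because $\varepsilon<\gamma/2$.

Let $Z$ be a fresh standard matrix. Then

$$
D=\mathrm{KL}(\Gamma_0\|\Gamma_\theta)=\frac n2\big(\theta-\log(1+\theta)\big)\le4n\mu^4\le4n^{b-\gamma}=o(K).
$$

**Case 2, from $\mathrm{HPC}_3$.** Put $n=\lfloor M/3\rfloor$. Fix disjoint vertex sets $V_1,V_2,V_3$ of sizes $n,n,\lfloor n^a\rfloor$. Form the matrix of hyperedge indicators with rows indexed by $V_1$ and columns indexed by $V_2\times V_3$. Let $A$ be its Gaussianization.

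By hypergeometric concentration, with probability $1-o(1)$ the planted block has

$$
k=\Theta(n^{1/2-\varepsilon})\le\kappa,\qquad s'=\Theta(n^{a-2\varepsilon})\le s.
$$

Then $s'kK/n^2=n^{a+b-3/2-3\varepsilon+o(1)}$, so (5) holds. Take $Z$ as in the previous case.

**Case 1.** Choose positive integers $p,q$ with

$$
\max\{1,\,2a-\gamma/2\}<q/p<2a .
$$

Start from a $2q$-uniform hypergraph on $M$ vertices. Put $N=\lfloor M/(3q)\rfloor$, $n=N^p$ and $d_0=N^q$, so that $n<d_0\le n^2\le d$. Fix disjoint vertex sets $U_i,V_i,V_i'$ for $i\le q$, each of size $N$.

The guesses now also include vertices $y_i\in V_i$ for $p<i\le q$, and an integer $1\le k'\le d_0$. Form two matrices of hyperedge indicators. Both have columns indexed by $U_1\times\dots\times U_q$. Their rows are indexed, respectively, by

$$
V_1\times\dots\times V_p\times\{y_{p+1}\}\times\dots\times\{y_q\}\qquad\text{and}\qquad V_1'\times\dots\times V_q' .
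$$

All entries refer to distinct hyperedges. Gaussianize the two matrices to obtain $A$ and $A'$. Given the planted set, these are independent.

With probability $1-o(1)$, each part contains $\Theta(N^\beta)$ clique vertices. The correct guess takes $y_i$ to be the first clique vertex in $V_i$, and takes $k,k',s'$ to be the true block sizes. The planted blocks $S\times T$ and $S'\times T$ then have the same column set, and

$$
k=\Theta(n^\beta)\le\kappa,\qquad k'=\Theta(d_0^\beta),\qquad s'=\Theta(d_0^\beta)\le s .
$$

Since $s'kK/n^2\ge n^{a+b-3/2-\gamma/4-3\varepsilon-o(1)}$ and $3\varepsilon<\gamma/4$, condition (5) holds.

Let $H'$ be a $(d_0-n)\times d_0$ matrix of independent centered Gaussians with variance $\theta/(\alpha^2k's')$. With probability $1-o(1)$,

$$
\|H'\|^2\le\frac{9d_0\theta}{\alpha^2k's'}=O\big(n^{4\varepsilon-\gamma/2}\log^2n\big)=o(1).
$$

The rows of $\alpha H'\mathbf 1_{S'}\mathbf 1_T^\top$ are independent copies of $\sqrt\theta\,g\,v$. Therefore $Z^+=\mathrm{Mix}_{H'}(A')$ has independent $N(0,I+\theta vv^\top)$ rows, up to total variation $o(1)$. Obtain $Z$ from $Z^+$ by Lemma 3. Then we may take

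$$
D=\frac{\theta^2n^2}{d_0}\le16\,n^{2a+2b-1-\gamma-q/p}\le16\,n^{2b-1}=o(K),
$$

because $b<1$. In the null case, $Z^+$ and hence $Z$ are exactly standard and independent of $A$, for every guess. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

In this section constants depend only on $L$. Pair up the observations and replace each pair by its difference divided by $\sqrt2$. This preserves the model, changes $n$ and $L$ by constant factors, and makes $W$ symmetric. It suffices to prove failure probability $3e^{-K}$, since we may then replace $K$ by $3K$.

Put

$$
\ell=\log d,\qquad\tau=(n/\ell)^{1/4},\qquad\rho=\sqrt{s\ell/n},\qquad\Lambda=1+s\sqrt{\ell/n}.
$$

Then $r^2=\rho^2+\Lambda K/n$ and $\tau\ge1$. Write $\|\cdot\|_{\max}$ for the largest absolute entry of a matrix.

### The estimator

1. Clip every coordinate of $X_i$ to $[-\tau,\tau]$, obtaining $\bar X_i$.

2. Maximize $\sum_iw_i$ over $w\in[0,1]^n$ and symmetric matrices $M$, subject to
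$$
\frac1n\sum_iw_i\bar X_i\bar X_i^\top\preceq2I+M,\qquad\|M\|_{\max}\le C_1\sqrt{\ell/n}.\tag{8}
$$

3. Let $h$ be the Huber loss whose derivative $\psi$ clips to $[-3\sigma,3\sigma]$. Put $\Delta=C_2\sigma r$. Output a minimizer $\hat t$ of
$$
F(t)=\frac1n\sum_iw_i\,h(Y_i-\langle\bar X_i,t\rangle)+\frac{2\Delta}{\sqrt s}\|t\|_1 .
$$

The second step is a bounded, strictly feasible semidefinite program, and any feasible point within $1$ of the optimum suffices. The third is a convex quadratic program. The weights depend only on $X_1,\dots,X_n$.

### Step 1: the effect of clipping

Let $\mathcal U=\{u:\|u\|_2\le1,\ \|u\|_1\le5\sqrt s\}$. Let $J_i$ indicate that some coordinate of $X_i$ in the support of $t^*$ was clipped. Put $R_i=Y_i-\langle\bar X_i,t^*\rangle$, so that $R_i=W_i$ when $J_i=0$.

The fourth-moment bound gives, for $u\in\mathcal U$,

$$
\mathbb EJ\le\frac{sL^4}{\tau^4}=L^4\rho^2,\qquad\mathbb E|\langle X-\bar X,u\rangle|\le\frac{L^4\|u\|_1}{\tau^3}\le5L^4\rho.\tag{9}
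$$

For coordinates $j,k$ of a single observation,

$$
|X_jX_k-\bar X_j\bar X_k|\le|X_jX_k|\big(\mathbf 1_{|X_j|>\tau}+\mathbf 1_{|X_k|>\tau}\big).
$$

Hence $\|\mathbb E\bar X\bar X^\top-I\|_{\max}\le2L^4/\tau^2$. The products $\bar X_j\bar X_k$ are bounded by $\tau^2$ and have variance at most $L^4$. Bernstein's inequality therefore yields

$$
\mathbb E\Big\|\frac1n\sum_i\bar X_i\bar X_i^\top-I\Big\|_{\max}\le C\sqrt{\ell/n}.\tag{10}
$$

Similarly, $\mathbb E\|n^{-1}\sum_i\epsilon_i\bar X_i\|_\infty\le C\sqrt{\ell/n}$ for independent random signs $\epsilon_i$.

Let $\phi_i$ be a $2$-Lipschitz function vanishing at zero and determined by the $i$-th observation. Symmetrization, the contraction principle [BLM, Chapter 11] and $\|u\|_1\le5\sqrt s$ give

$$
\mathbb E\sup_{u\in\mathcal U}\Big|\frac1n\sum_i\Big(\phi_i(\langle\bar X_i,u\rangle)-\mathbb E\phi_i(\langle\bar X_i,u\rangle)\Big)\Big|\le C\rho.\tag{11}
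$$

### Step 2: the filter discards weight $O(K)$

By Cauchy–Schwarz and (9), $\mathbb EJ|\langle\bar X,u\rangle|\le C\rho$ for $u\in\mathcal U$. Let $\mathcal A$ be the set of design samples satisfying

$$
\Big\|\frac1n\sum_i\bar X_i\bar X_i^\top-I\Big\|_{\max}\le\frac{C_1}2\sqrt{\ell/n},\qquad\sup_{u\in\mathcal U}\frac1n\sum_iJ_i|\langle\bar X_i,u\rangle|\le C\rho .
$$

By (10), (11) and Markov's inequality, $\mathbb P(\mathcal A)\ge1/2$ for large enough constants.

Talagrand's two-point inequality [Tal, Theorem 3.1.1] states that, for a random vector $(X_i)_{i\le n}$ with i.i.d. components,

$$
\mathbb P\Big(\min_{y,z\in\mathcal A}\#\{i:X_i\notin\{y_i,z_i\}\}\ge m\Big)\le\frac{2^{-m}}{\mathbb P(\mathcal A)^2}.
$$

So with probability at least $1-e^{-K}$ there are $y,z\in\mathcal A$ and a set $O$ with $|O|\le5K$ such that $X_i\in\{y_i,z_i\}$ for all $i\notin O$.

A sum over $i\notin O$ of nonnegative, or positive semidefinite, functions of $X_i$ is then at most the full sum for $y$ plus the full sum for $z$. In particular, $\mathbf 1_{O^c}$ is feasible in (8). It follows that

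$$
\sum_i(1-w_i)\le6K,\qquad\sup_{u\in\mathcal U}\frac1n\sum_{i\notin O}J_i|\langle\bar X_i,u\rangle|\le C\rho.\tag{12}
$$

Moreover, every feasible $w$ satisfies

$$
\sup_{u\in\mathcal U}\frac1n\sum_iw_i\langle\bar X_i,u\rangle^2\le C\Lambda,\qquad\max_j\frac1n\sum_iw_i\bar X_{ij}^2\le C.\tag{13}
$$

### Step 3: the gradient

Define

$$
G=\frac1n\sum_iw_i\psi(R_i)\bar X_i,\qquad G_0=\frac1n\sum_iw_i\psi(W_i)\bar X_i .
$$

Condition on the design. The variables $\psi(W_i)$ are independent, symmetric and bounded by $3\sigma$. Hoeffding's inequality and (13) give

$$
\mathbb E\sup_{u\in\mathcal U}\langle G_0,u\rangle\le5\sqrt s\,\mathbb E\|G_0\|_\infty\le C\sigma\rho.
$$

The supremum is a convex function of $(\psi(W_i))_i$. By (13), its Lipschitz constant is at most $C\sqrt{\Lambda/n}$. By convex concentration [BLM, Theorem 6.10], it exceeds its mean by $C\sigma\sqrt{\Lambda K/n}$ with probability at most $e^{-K}$.

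Next, split the sum into $O^c$ and $O$. Using (12) on $O^c$, and Cauchy–Schwarz with (13) on $O$, we get for $u\in\mathcal U$

$$
|\langle G-G_0,u\rangle|\le\frac{6\sigma}n\sum_iw_iJ_i|\langle\bar X_i,u\rangle|\le C\sigma\big(\rho+\sqrt{\Lambda K/n}\big).
$$

Thus $\sup_{u\in\mathcal U}|\langle G,u\rangle|\le\Delta$ if $C_2$ is large enough. By homogeneity,

$$
|\langle G,u\rangle|\le\Delta\big(\|u\|_2+\|u\|_1/\sqrt s\big)\qquad\text{for all }u\in\mathbb R^d.\tag{14}
$$

### Step 4: curvature

Let $\phi(z)=\min(z^2,1)$. For a unit vector $u$, the Paley–Zygmund inequality gives $\mathbb E\phi(\langle X,u\rangle)\ge1/(8L^4)$. Also $\mathbb P(|W|\le2\sigma)\ge3/4$. By independence and (9), every unit $u\in\mathcal U$ satisfies

$$
\mathbb E\,\mathbf 1_{|R|\le2\sigma}\,\phi(\langle\bar X,u\rangle)\ge\frac3{32L^4}-C\rho .
$$

By (11) and the bounded differences inequality, the corresponding empirical averages are uniformly within $C\rho+\sqrt{K/n}$ of their means, except with probability $e^{-K}$. By (12), inserting the weights loses at most $6K/n$. So if $c$ is small enough,

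$$
\frac1n\sum_iw_i\mathbf 1_{|R_i|\le2\sigma}\,\phi(\langle\bar X_i,u\rangle)\ge c_0:=\frac1{16L^4}\qquad\text{for all unit }u\in\mathcal U.\tag{15}
$$

### Step 5: conclusion

Inequalities (14) and (15) hold together with probability at least $1-3e^{-K}$. Work on this event, and define

$$
\mathcal D(u)=\frac1n\sum_iw_i\Big[h(R_i-\langle\bar X_i,u\rangle)-h(R_i)+\psi(R_i)\langle\bar X_i,u\rangle\Big].
$$

Each bracket is nonnegative by convexity. If $|R_i|\le2\sigma$, it is at least $\frac12\min(\langle\bar X_i,u\rangle^2,\sigma^2)$.

Sparsity gives $\|t^*+u\|_1-\|t^*\|_1\ge\|u\|_1-2\sqrt s\|u\|_2$. Together with (14), this yields

$$
F(t^*+u)-F(t^*)\ge\mathcal D(u)+\frac{\Delta}{\sqrt s}\|u\|_1-5\Delta\|u\|_2 .
$$

Suppose $u\ne0$ and $F(t^*+u)\le F(t^*)$. Then $\|u\|_1\le5\sqrt s\|u\|_2$ and $\mathcal D(u)\le5\Delta\|u\|_2$. If also $\|u\|_2\le\sigma$, then (15), applied to $u/\|u\|_2$, gives $\mathcal D(u)\ge c_0\|u\|_2^2/2$. Hence

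$$
\|u\|_2\le10\Delta/c_0<\sigma,
$$

where the last inequality holds for small $c$.

The set $\{u:F(t^*+u)\le F(t^*)\}$ is convex, contains $0$, and contains no point of norm $\sigma$. All its points therefore satisfy the last display. It contains $\hat t-t^*$, which proves both bounds of Theorem 1. ∎

## 4. Sparse means and dependent noise

With independent noise, the gap closes once $n\gtrsim s^2\log d$. It does not close in the following two problems.

- **Sparse mean.** Estimate the $s$-sparse mean of a law with covariance at most $I$.
- **Dependent noise.** Estimate the $s$-sparse least-squares coefficient $t^*=\mathbb EXY$, where $X$ is centered and isotropic, $\|\langle X,u\rangle\|_{L_4}\le2\|u\|_2$, and $\|Y\|_{L_4}\le4$.

Without computational constraints, squared error $O((s\log d+K)/n)$ is attainable in the first problem [Dep]. Applying that estimator to $XY$ gives the same rate in the second.

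**Corollary 5.** Assume HPC. Fix $\gamma>0$ and $a,b\in(1/2,1)$ with $a+b=3/2$. Consider polynomial-time computable integer sequences, indexed by $m$, with

$$
s=m^{a+o(1)},\qquad K=m^{b+o(1)},\qquad m^2\le d\le m^{O(1)},\qquad m\le n\le m^{O(1)} .
$$

In neither problem can a polynomial-time estimator guarantee, for all large $m$, squared error at most $m^{1-\gamma}/n$ with probability at least $1-e^{-K}$.

Here $m=(sK)^{2/3+o(1)}$. At $K\asymp s\log d$, the bound is $s^{4/3-o(1)}/n$, while the statistical rate is $s\log d/n$. This holds at every polynomial sample size $n\ge m$.

*Proof.* Let $p=m/(2n)$, and let $(X,Y)$ have a law in $\mathcal G_m$. With probability $p$, set $(X',Y')=p^{-1/4}(X,Y)$. Otherwise set $Y'=0$ and draw $X'\sim N(0,(1+\sqrt p)^{-1}I)$. Then $X'$ is centered, and for unit $u$,

$$
\mathbb EX'X'^\top=I,\qquad\mathbb EX'Y'=\sqrt p\,t^*,\qquad\mathbb E\langle X',u\rangle^4\le9,\qquad\mathbb EY'^4=\mathbb EY^4\le96 .
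$$

So $(X',Y')$ is an instance of the second problem. Also

$$
\mathbb E\langle X'Y',u\rangle^2=\mathbb E\langle X,u\rangle^2Y^2\le\sqrt{6\cdot96}=24,
$$

so $X'Y'/5$ is an instance of the first.

Simulating $n$ new observations uses $\mathrm{Bin}(n,p)$ original ones. This number exceeds $m$ with probability at most $e^{-m/6}\le e^{-K}$. After rescaling, an estimator as in the statement would therefore estimate $t^*$ from $m$ samples with squared error at most $50m^{-\gamma}$ and failure probability at most $2e^{-K}\le e^{-(K-1)}$.

Since $sK/m^{3/2}=m^{o(1)}$, this contradicts case 1 of Theorem 2, applied with $\gamma/2$ and $K-1$. ∎

## 5. Limitations

The lower bounds are conditional. We do not know how to derive them from the planted clique conjecture for ordinary graphs. Theorems 1 and 2 match in their exponents, but we do not determine the logarithmic factors. Theorem 1 treats exactly sparse $t^*$ and independent noise, and we have no algorithm matching Corollary 5.

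## References

[BB] M. Brennan, G. Bresler. Reducibility and statistical-computational gaps from secret leakage. COLT 2020. arXiv:2005.08099.

[BLM] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[BLT] P. Bellec, G. Lecué, A. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. *Ann. Statist.* 46 (2018).

[CHKRT] Y. Cherapanamjeri, S. Hopkins, T. Kathuria, P. Raghavendra, N. Tripuraneni. Algorithms for heavy-tailed statistics: regression, covariance estimation, and beyond. STOC 2020. arXiv:1912.11071.

[CL] Y. Cherapanamjeri, D. Lee. Heavy-tailed contamination is easier than adversarial contamination. arXiv:2411.15306.

[Dep] J. Depersin. Robust subgaussian estimation with VC-dimension. arXiv:2004.11734.

[DKLP] I. Diakonikolas, D. Kane, J. Lee, A. Pensia. Outlier-robust sparse mean estimation for heavy-tailed distributions. NeurIPS 2022. arXiv:2211.16333.

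[DKS] I. Diakonikolas, D. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS 2017.

[Hop] S. Hopkins. Mean estimation with sub-Gaussian rates in polynomial time. *Ann. Statist.* 48 (2020).

[LL] G. Lecué, M. Lerasle. Learning from MOM's principles: Le Cam's approach. *Stochastic Process. Appl.* 129 (2019).

[LM] G. Lugosi, S. Mendelson. Regularization, sparse recovery, and median-of-means tournaments. *Bernoulli* 25 (2019), 2075–2106. arXiv:1701.04112.

[LN] C.-H. Liu, G. Novikov. Robust sparse regression with non-isotropic designs. NeurIPS 2024. arXiv:2410.23937.

[LZ] Y. Luo, A. Zhang. Open problem: average-case hardness of hypergraphic planted clique detection. COLT 2020. arXiv:2009.05870.

[MW] Z. Ma, Y. Wu. Computational barriers in minimax submatrix detection. *Ann. Statist.* 43 (2015).

[PJL] A. Pensia, V. Jog, P.-L. Loh. Robust regression with covariate filtering: heavy tails and adversarial contamination. arXiv:2009.12976.

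[SF] T. Sasai, H. Fujisawa. Sparse linear regression when noises and covariates are heavy-tailed and contaminated by outliers. arXiv:2408.01336.

[Tal] M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS* 81 (1995).

[Tro] J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).

[ZX] A. Zhang, D. Xia. Tensor SVD: statistical and computational limits. *IEEE Trans. Inform. Theory* 64 (2018).
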